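\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Kostant's theorem for Lie superalgebras]
{Kostant's theorem and Serre presentations for Lie superalgebras of finite and affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homology of the nilradical of an arbitrary Borel subalgebra is determined for all finite dimensional simple contragredient Lie superalgebras, and for all symmetrisable affine Kac-Moody superalgebras of nonzero dual Coxeter number. It is multiplicity free, its weights are those of the Weyl denominator, and the degree of each class is given by a closed formula. In degree two this yields minimal Serre presentations, uniformly in the Dynkin diagram.
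\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{}
Let $\fn$ be the nilradical of a Borel subalgebra of a semi-simple Lie algebra. The Chevalley generators give a basis of $H_1(\fn)$, the Serre relations give a basis of $H_2(\fn)$, and the higher homology records the relations among relations. Kostant's theorem \cite{Ko} describes all of this at once: $H_k(\fn)$ has one basis vector of weight $\rho-w\rho$ for each Weyl group element $w$ of length $k$. Garland and Lepowsky \cite{GaL} extended the theorem to symmetrisable Kac-Moody algebras.

\subsubsection{}
For Lie superalgebras with isotropic roots, already $H_2(\fn)$ is complicated, and it depends on the Borel subalgebra. Higher order Serre relations were found by Leites and Serganova \cite{LS}, and were studied further in \cite{GrL}. Yamane \cite{Y} treated the affine superalgebras. Zhang \cite{Z} gave a complete list of relations for all Borel subalgebras in the finite dimensional case, by examining the Dynkin diagrams one at a time, and proposed extending his method to affine type. Gorelik, Hinich and Serganova \cite{GHS} proved that, with a few exceptions, the reflected Chevalley relations are defining relations.

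\subsubsection{}
Much less is known beyond degree two. Kostant's argument breaks down, because the vanishing of the Casimir eigenvalue no longer singles out the homology. Kapranov and Pimenov \cite{KP} proved that $H_*(\fn)$ is multiplicity free for every Borel subalgebra of $\gl_{m|n}$. They start from the standard Borel subalgebra, where the Cauchy formula applies, and proceed by reflections. In type $A$ the homology is also governed by the Kazhdan-Lusztig theory of \cite{BLW}. Super duality \cite{CLW} handles certain standard parabolic subalgebras in the orthosymplectic case, and $\osp_{1|2n}$ is treated in \cite{Co}. We know of no description for arbitrary Borel subalgebras in the other types with isotropic roots, finite or affine.

\subsubsection{}
In this paper we determine $H_*(\fn)$ for every Borel subalgebra of every finite dimensional simple contragredient Lie superalgebra, and of every symmetrisable affine superalgebra, twisted or untwisted, of nonzero dual Coxeter number. Theorem \ref{main} shows that there is no cancellation at all in the Weyl denominator. Its coefficients are $0$ or $\pm1$, each nonzero coefficient accounts for exactly one homology class, and there are no other classes. The theorem also gives the degree of each class. It therefore describes every term of the minimal free resolution of the trivial $U(\fn)$-module. The case of degree two is Theorem \ref{Serre}, which produces the weights of a minimal set of defining relations from those of the standard Serre relations by a single rule.

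\subsubsection{}
The proof does not start from any particular Borel subalgebra. We compare the homology on the two sides of each wall of a chamber. Across an isotropic wall, both sides are controlled by one module over a polynomial ring in two variables, whose rank is bounded by means of the Duflo-Serganova functor \cite{DS, GHSS}. A counterexample to the theorem would then define a positive concave function on the union of all chambers, and this is impossible.

Several ingredients have precedents. Comparing homology under odd reflections is the strategy of \cite{KP}. The intersection of the positive cones of all bases is used in \cite{GHS}. Parity functions compatible with the Duflo-Serganova functor appear in \cite{HW, Go2}. The shape of our degree formula was suggested by the Jantzen sum formula (see \cite{Mu}), which is not used in the proof.

\subsubsection{}
Section \ref{sec:alg} fixes notation and proves two preliminary lemmas. Section \ref{sec:main} states the main results and the key lemma, which is proved in Section \ref{sec:key}. Sections \ref{sec:parity} and \ref{sec:degree} prove Theorem \ref{main}, and Section \ref{sec:Serre} proves Theorem \ref{Serre}. Section \ref{sec:remarks} comments on the cases left open.

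\section{Lie superalgebras of finite and affine type}\label{sec:alg}

\subsection{Roots and chambers}\label{sec:roots}

The ground field is $\C$. Throughout, $\fg$ is of one of the following two types.
\begin{enumerate}
\item[(F)] $\fg$ is $\gl_{m|n}$, $\osp_{m|2n}$ ($m,n\ge0$), $D(2,1;a)$, $F(4)$, $G(3)$, or a finite dimensional simple Lie algebra.
\item[(A)] $\fg=\bigoplus_{j\in\Z}\fs_{\bar j}z^j\oplus\C c\oplus\C d$ is the affinisation of a finite dimensional simple Lie superalgebra $\fs$ which has non-degenerate Killing form and is graded by a finite cyclic group.
\end{enumerate}
Replacing $\gl_{m|n}$ by its simple subquotient does not change the nilradicals, so (F) covers all finite dimensional simple contragredient Lie superalgebras. The algebras (A) are the symmetrisable affine Kac-Moody superalgebras of nonzero dual Coxeter number \cite{vdL, Se1}. The \emph{size} of $\fg$ is $\dim\fg$ in type (F) and $\dim\fs$ in type (A).

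Let $\fh$ be a Cartan subalgebra, $\Delta$ the set of roots, $Q=\Z\Delta$, and $(\ ,\ )$ the invariant form on $\fh^*$. In type (A) let $\delta$ be the minimal positive imaginary root, and in type (F) put $\delta=0$. Then $(\delta,Q)=0$. The roots outside $\R\delta$ are called real. They form finitely many classes modulo $\Z\delta$, and their root spaces are one dimensional.

Let $\mathcal T$ be the set of additive maps $\varphi:Q\to\R$, subject to $\varphi(\delta)>0$ in type (A). The hyperplanes $\varphi(\gamma)=0$, for real roots $\gamma$, are locally finite in $\mathcal T$ and divide it into \emph{chambers}. A chamber $C$ determines positive roots $\Delta_C^+$, simple roots $\Pi_C$, the monoid $Q_C^+=\Z_{\ge0}\Pi_C$, and a Borel subalgebra $\fh\oplus\fn_C$. These are the Borel subalgebras reached from the standard one by even and odd reflections. We use the following standard facts \cite{Kac, vdL, Se2, GHS}.
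\begin{enumerate}
\item[(a)] $\Pi_C$ is linearly independent in $\fh^*$, and the root vectors $e_\alpha,f_\alpha$ ($\alpha\in\Pi_C$) together with $\fh$ are Chevalley generators of $\fg$. The parity of roots extends to a homomorphism $p:Q\to\Z_2$.
\item[(b)] The walls of $C$ correspond to the $\alpha\in\Pi_C$. The vectors $e_\alpha,f_\alpha$ generate $\fsl_2$, $\osp_{1|2}$ or $\fsl_{1|1}$. The last case occurs exactly when $\alpha$ is \emph{isotropic}, that is, $(\alpha,\alpha)=0$.
\item[(c)] For non-isotropic $\alpha\in\Pi_C$, put $\langle\nu,\alpha^\vee\rangle=2(\nu,\alpha)/(\alpha,\alpha)$. This is an integer for $\nu\in Q$, and an even integer if $\alpha$ is odd. The reflection $s_\alpha$ lifts to an automorphism of $\fg$.
\end{enumerate}

Whenever $C$ and $\alpha\in\Pi_C$ are given, we write
\[
C'=\text{the chamber across the wall of }\alpha,\qquad \fu=\fn_C\cap\fn_{C'}.
\]
Thus $\fn_C$ is the semi-direct sum of the ideal $\fu$ and the subalgebra generated by $e_\alpha$, and likewise for $\fn_{C'}$ with $f_\alpha$. An \emph{$\alpha$-string} is a coset of $\Z\alpha$.

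One can choose $\rho_C\in\fh^*$ for all $C$ so that $2(\rho_C,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Pi_C$ and
\[
\rho_{C'}=\begin{cases}\rho_C+\alpha,&\alpha\text{ isotropic},\\ \rho_C-\alpha=s_\alpha\rho_C,&\text{otherwise}.\end{cases}
\]
The coset $\Lambda=\rho_C+Q$ is independent of $C$. A non-isotropic real root $\gamma$ with $\gamma/2\notin\Delta$ is simple in some chamber. Hence $\langle\nu,\gamma^\vee\rangle$ is an integer for $\nu\in\Lambda$, and is odd if $\gamma$ is odd. In type (A) we normalise the form to be real on $Q$ with $(\rho_C,\delta)>0$.

\subsection{Homology and the Weyl denominator}

The chain complex of $\fn_C$ is graded by $Q_C^+$, with finite dimensional weight spaces. We write $H^k(\fn_C)_\beta$ for the dual of $H_k(\fn_C)_\beta$. For $\nu\in\Lambda$, let
\[
P_C(\nu)=\sum_k\dim H_k(\fn_C)_{\rho_C-\nu}\,t^k,\qquad \chi_C(\nu)=P_C(\nu)|_{t=-1}.
\]
By the Euler-Poincar\'e principle, the $\chi_C(\nu)$ are the coefficients of the Weyl denominator, expanded in the $e^{-\gamma}$:
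\begin{equation}\label{denominator}
\sum_\nu\chi_C(\nu)e^\nu=e^{\rho_C}\,
\frac{\prod_{\gamma\in\Delta_C^+,\ p(\gamma)=0}(1-e^{-\gamma})^{\dim\fg_\gamma}}
{\prod_{\gamma\in\Delta_C^+,\ p(\gamma)=1}(1+e^{-\gamma})^{\dim\fg_\gamma}}.
\end{equation}

\begin{lemma}\label{Casimir}
If $P_C(\nu)\ne0$, then $(\nu,\nu)=(\rho_C,\rho_C)$. In particular, two distinct weights of $H_*(\fn_C)$ never differ by a multiple of $\delta$.
\end{lemma}

\begin{proof}
This is the argument of \cite{GaL}. Let $\fb^-$ be the opposite Borel subalgebra. The modules $U(\fg)\otimes_{U(\fb^-)}\wedge^k(\fg/\fb^-)$ resolve the trivial module. They are filtered by Verma modules of lowest weight type, and on the one of lowest weight $\beta$ the Casimir operator acts by $(\beta,\beta)-2(\rho_C,\beta)$. The generalised kernel of this operator is again a resolution by free $U(\fn_C)$-modules. This proves the first claim. The second is vacuous in type (F), and in type (A) it follows from $(\nu,\delta)=(\rho_C,\delta)\ne0$.
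\end{proof}

\subsection{Reduction by an isotropic root}

Let $\alpha\in\Pi_C$ be isotropic, and let $e=e_\alpha$. Then $(\ad e)^2=0$. For a subalgebra $\mathfrak a$ stable under $\ad e$, let $\mathfrak a_e$ be the kernel of $\ad e$ on $\mathfrak a$ modulo its image. This is again a Lie superalgebra. The following lemma drives our induction on the size.

\begin{lemma}\label{reduction}
Suppose that the homology of the nilradicals is multiplicity free for all algebras of type {\rm(F)} or {\rm(A)} of smaller size than $\fg$. Then $\sum_{j\in\Z}\dim H_*(\fu_e)_{\beta+j\alpha}\le1$ for every $\beta\in Q$.
\end{lemma}

\begin{proof}
The space $\fh_e=\ker\alpha/\C[e_\alpha,f_\alpha]$ acts on $\fu_e$, and all weights of $H_*(\fu_e)$ on one $\alpha$-string restrict to the same weight of $\fh_e$. So it suffices to show that $H_*(\fu_e)$ is multiplicity free over $\fh_e$. Choose an integer valued $\varphi$ in the interior of the wall of $\alpha$. It grades $\fg$, with degree zero part $\fh\oplus\C e_\alpha\oplus\C f_\alpha$ and positive part $\fu$.

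In type (F), by \cite{DS, GHSS}, the algebra $\fg_e$ is $\gl_{m-1|n-1}$, $\osp_{m-2|2n-2}$, $\C$, $\fsl_3$ or $\fsl_2$ for the five super families in the order listed. It has Cartan subalgebra $\fh_e$, and $\fu_e$ is the nilradical of a Borel subalgebra. The hypothesis applies.

In type (A), multiplication by a suitable power of $z$ is homogeneous for the grading by $\varphi$. After changing the cyclic grading of $\fs$, we may therefore assume that $e\in\fs_{\bar0}$ and $\fu=\bigoplus_{j>0}\fs_{\bar j}z^j$. Then $\fu_e$ is the positive part of the loop algebra of $\fs_e$, and $(\fs_e)_{\bar0}$ is an even abelian subalgebra which acts diagonally.

The Killing form of $\fs$ induces a non-degenerate form on $\fs_e$, since the image of $\ad e$ is the orthogonal complement of its kernel. The induced form is the Killing form of $\fs_e$, because the supertrace of an operator commuting with a differential can be computed on cohomology. Hence $\fs_e$ is a direct sum of simple Lie superalgebras with non-degenerate Killing forms \cite[\S 2.3]{Kac}.

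Group the simple summands into orbits under the grading automorphism. The loop algebra of an orbit is a loop algebra of one of its members. Thus $\fu_e=\bigoplus_i\fn^{(i)}$, where the $\fn^{(i)}$ are nilradicals in algebras of type (A) of smaller size, and $H_*(\fu_e)=\bigotimes_iH_*(\fn^{(i)})$. A weight of $(\fs_e)_{\bar 0}$ determines the weight in each factor up to a multiple of its imaginary root. By Lemma \ref{Casimir} it determines that weight exactly, and the hypothesis applies to each factor.
\end{proof}

\section{Homology and presentations of Lie superalgebras}\label{sec:main}

\subsection{Main theorem}

Order the additive group $\C$ lexicographically by real and imaginary parts. For $\nu\in\Lambda$, let $N_C(\nu)$ be the number of real roots $\gamma\in\Delta_C^+$ with $(\nu,\gamma)<0$. This is finite in type (A) because $(\nu,\delta)>0$. Put
\[
\varepsilon_C(\nu)=p(\rho_C-\nu)+N_C(\nu)+N_C(\rho_C)\in\Z_2.
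\]
For a real root $\gamma$ and a function $F$ on $\Lambda$, define
\[
(J^\gamma F)(\nu)=\begin{cases}
-F(s_\gamma\nu),&(\gamma,\gamma)\ne0,\ \gamma/2\notin\Delta,\ \langle\nu,\gamma^\vee\rangle<0,\\
\sum_{j\ge1}(-1)^jF(\nu+j\gamma),&(\gamma,\gamma)=0,\ (\nu,\gamma)=0,\\
0,&\text{otherwise}.
\end{cases}
\]
Let $J_C=\sum_\gamma J^\gamma\chi_C$, where $\gamma$ runs over the real roots in $\Delta_C^+$. At each $\nu$ only finitely many terms are nonzero, since $\chi_C$ is supported in $\rho_C-Q_C^+$.

\begin{theorem}\label{main}
Let $\fg$ be of type {\rm(F)} or {\rm(A)}, let $C$ be any chamber, and let $\nu\in\Lambda$.
\begin{enumerate}
\item The space $H_*(\fn_C)_{\rho_C-\nu}$ has dimension at most one. Consequently $\chi_C(\nu)\in\{0,1,-1\}$, and the space is nonzero exactly when $e^\nu$ occurs in \eqref{denominator}.
\item If $H_k(\fn_C)_{\rho_C-\nu}\ne0$, then $k\equiv\varepsilon_C(\nu)\pmod 2$.
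\item If $H_k(\fn_C)_{\rho_C-\nu}\ne0$, then $k=\chi_C(\nu)\,J_C(\nu)$.
\end{enumerate}
\end{theorem}

For a Lie algebra and $\nu=w\rho_C$, part (3) counts the inversions of $w$. For $\gl_{m|n}$, part (1) is due to \cite{KP}. The denominator \eqref{denominator} has well known expressions as sums over Weyl groups \cite{KW, Go1, GKMP}, which make the set of weights explicit. We shall not need them.

All parts of the theorem rest on the following key lemma.

\begin{lemma}\label{key}
Suppose that for every chamber $C$ we are given a set $B_C\subset Q_C^+\setminus\R\delta$, and that these sets have the following property.
\begin{enumerate}
\item[$(*)$] If $\alpha\in\Pi_C$, then every $\alpha$-string which meets $B_C$ contains elements $\beta_1\in B_C$ and $\beta_2\in B_{C'}$ with $\beta_2-\beta_1\in\Z_{\ge0}\alpha$.
\end{enumerate}
Then all the $B_C$ are empty.
\end{lemma}

\subsection{Presentations}

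The weights of the \emph{standard Serre relations} form the set $S_C$ consisting of
\[
\begin{aligned}
&\alpha'+(1-\langle\alpha',\alpha^\vee\rangle)\alpha,&&\alpha\ne\alpha'\in\Pi_C,\ \alpha\text{ non-isotropic};\\
&\alpha+\alpha',&&\alpha,\alpha'\in\Pi_C,\ (\alpha,\alpha)=(\alpha,\alpha')=0,
\end{aligned}
\]
where $\alpha'=\alpha$ is allowed in the second line. For isotropic $\alpha\in\Pi_C$, define a partial map $T_\alpha$ on $Q$ by
\[
T_\alpha(\beta)=\begin{cases}\beta+\alpha,&(\beta,\alpha)\ne0,\\ \beta,&(\beta,\alpha)=0,\ \beta\notin\alpha+\Pi_C.\end{cases}
\]
Let $(R_C)$ be the smallest family of sets such that $S_C\subset R_C$ and $T_\alpha(R_C)\subset R_{C'}$ for all $C$ and all isotropic $\alpha\in\Pi_C$.

\begin{theorem}\label{Serre}
A minimal set of homogeneous defining relations of $\fn_C$ in the generators $e_\alpha$ consists of exactly one relation of weight $\beta$ for each $\beta\in R_C$. Each relation is unique up to a scalar and consequences of relations of lower weight. These relations, their counterparts in the $f_\alpha$, and the quadratic Chevalley relations form a presentation of $\fg$.
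\end{theorem}

The relations themselves are written out in \cite{Z, Y}. Theorem \ref{Serre} says which weights are needed, for all diagrams at once.

\section{Proof of the key lemma}\label{sec:key}

Suppose that some $B_C$ is nonempty. By $(*)$, all of them are. For $\varphi$ in a chamber $C$, put
\[
m(\varphi)=\min\{\varphi(\beta)\mid\beta\in B_C\}.
\]
The minimum exists and is positive, since $\varphi$ is positive on $\Pi_C$. Fix $\varphi_0$ in a chamber, and let $\beta_0$ attain the minimum $m(\varphi_0)$.

Let $\varphi_1$ be a point of a chamber such that the segment $\varphi_s=(1-s)\varphi_0+s\varphi_1$ meets the hyperplanes one at a time. Such points are dense in $\mathcal T$. The function $g(s)=m(\varphi_s)$ is concave on each interval between two crossings, being a minimum of affine functions. We claim that it extends to a concave function on $[0,1]$.

Suppose that at $s=\sigma$ the segment passes from $C$ to $C'$ through the wall of $\alpha\in\Pi_C$. The function $\varphi_\sigma$ is constant on $\alpha$-strings and positive on $\Pi_C\setminus\{\alpha\}$. On $Q_C^+$ it therefore takes only finitely many values below any given bound. By $(*)$, applied to $C$ and to $C'$, the sets $B_C$ and $B_{C'}$ meet the same strings. So $\varphi_\sigma$ has the same minimum $\mu$ on both.

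As $s$ increases to $\sigma$, we have $\varphi_s\ge(1-o(1))\varphi_\sigma$ on $\Pi_C$, hence on $Q_C^+$. For $s$ close to $\sigma$, any $\beta\in B_C$ which minimises $\varphi_s$ thus has $\varphi_\sigma(\beta)=\mu$. On such elements,
\[
\varphi_s(\beta)=\mu+(s-\sigma)(\varphi_1-\varphi_0)(\beta),
\]
so a single $\beta_-\in B_C$ is a minimiser for all $s<\sigma$ close to $\sigma$. In particular $g(s)\to\mu$. The same holds from the right, so $g$ extends continuously to $\sigma$.

Since $\varphi_s(\alpha)>0$ for $s<\sigma$, the element $\beta_-$ is the lowest element of $B_C$ on its string. By $(*)$ there is $\beta_2\in B_{C'}$ with $\beta_2-\beta_-\in\Z_{\ge0}\alpha$. For $s$ slightly larger than $\sigma$ we have $\varphi_s(\alpha)<0$, and therefore
\[
g(s)\le\varphi_s(\beta_2)\le\varphi_s(\beta_-).
\]
So the slope of $g$ does not increase at $\sigma$. This proves the claim.

Now $g(s)\le\varphi_s(\beta_0)$ for small $s$, with equality at $s=0$. By concavity, $0<g(1)\le\varphi_1(\beta_0)$. Thus $\varphi(\beta_0)\ge0$ for all $\varphi\in\mathcal T$. This forces $\beta_0\in\R\delta$, a contradiction. \qed

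\section{Proof of parity and multiplicity one}\label{sec:parity}

We prove parts (1) and (2) of Theorem \ref{main} by induction on the size of $\fg$. So the conclusion of Lemma \ref{reduction} is available.

Let $\alpha\in\Pi_C$. If $\alpha$ is isotropic, we call a weight, or its $\alpha$-string, \emph{atypical} if it is orthogonal to $\alpha$, and \emph{typical} otherwise. As $(\rho_C,\alpha)=0$, the weights $\nu$ and $\rho_C-\nu$ are of the same kind. Note also that the chains of $\fu$ with weights in one $\alpha$-string form a finite dimensional space, because a point in the interior of the wall is positive on all roots of $\fu$.

\subsection{Non-isotropic walls and typical strings}

\begin{lemma}\label{easy}
Let $\alpha\in\Pi_C$ and $\nu\in\Lambda$.
\begin{enumerate}
\item If $\alpha$ is non-isotropic, then $P_{C'}(s_\alpha\nu)=P_C(\nu)$. Moreover $P_C(\nu)=0$ if $(\nu,\alpha)=0$, and $P_C(s_\alpha\nu)=tP_C(\nu)$ if $\langle\nu,\alpha^\vee\rangle>0$.
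\item If $\alpha$ is isotropic and $\nu$ is typical, then $P_{C'}(\nu)=P_C(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Hochschild-Serre spectral sequence of the ideal $\fu$.

(1) The first equality holds because $s_\alpha$ lifts to $\fg$. The space $H_*(\fu)$ is a direct sum of finite dimensional simple modules over $\fsl_2$ or $\osp_{1|2}$. In both cases $U(\fn_C/\fu)=\C[e_\alpha]$, so the spectral sequence has two columns and degenerates. A simple summand of $H_k(\fu)$ with lowest weight $\beta$ contributes one class of degree $k$ and weight $\beta$, and one of degree $k+1$ and weight $s_\alpha\beta+\alpha$. For $\nu=\rho_C-\beta$ we have $\langle\nu,\alpha^\vee\rangle=1-\langle\beta,\alpha^\vee\rangle>0$ and $s_\alpha\nu=\rho_C-(s_\alpha\beta+\alpha)$. The claims follow.

(2) On a typical string $[e_\alpha,f_\alpha]$ acts by a nonzero scalar. There $H_k(\fu)$ is a direct sum of two dimensional modules, with weights of the form $\beta,\beta+\alpha$, which are free over the exterior algebras on $e_\alpha$ and on $f_\alpha$. Each contributes one class of degree $k$ on either side, of weight $\beta$ for $C$ and of weight $\beta+\alpha$ for $C'$. Finally, $\rho_{C'}=\rho_C+\alpha$.
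\end{proof}

\begin{lemma}\label{sign}
Let $\alpha\in\Pi_C$ and $\nu\in\Lambda$.
\begin{enumerate}
\item If $\alpha$ is non-isotropic, then $\varepsilon_{C'}(s_\alpha\nu)=\varepsilon_C(\nu)$. If also $(\nu,\alpha)\ne0$, then $\varepsilon_C(s_\alpha\nu)=\varepsilon_C(\nu)+1$.
\item If $\alpha$ is isotropic and $\nu$ is typical, then $\varepsilon_{C'}(\nu)=\varepsilon_C(\nu)$.
\item If $\alpha$ is isotropic and $\nu$ is atypical, then
\[
\varepsilon_C(\nu+\alpha)=\varepsilon_C(\nu)+1,\qquad \varepsilon_{C'}(\nu+\alpha)=\varepsilon_C(\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds since $s_\alpha$ preserves $p$ and the form. Next, $s_\alpha$ permutes the roots of $\fu$. If $\alpha$ is even, replacing $\nu$ by $s_\alpha\nu$ changes $N_C(\nu)$ by $\pm1$ and does not change $p(\rho_C-\nu)$. If $\alpha$ is odd, it changes $N_C(\nu)$ by $\pm2$, on account of the roots $\alpha$ and $2\alpha$. It also changes $p(\rho_C-\nu)$, because $\langle\nu,\alpha^\vee\rangle$ is odd.

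Now let $\alpha$ be isotropic. The roots $\gamma$ of $\fu$ with $(\gamma,\alpha)\ne0$ are real. The decomposition of the typical part of $\fu$ into two dimensional modules divides them into pairs $\{\gamma,\gamma+\alpha\}$. For atypical $\nu$ we have $(\nu,\gamma)=(\nu,\gamma+\alpha)$, so these roots contribute an even number to $N_C(\nu)$. The contribution of the roots orthogonal to $\alpha$ is constant along the string. Hence $N_C$ is constant modulo $2$ on each atypical string.

Since $\Delta_{C'}^+$ is obtained from $\Delta_C^+$ by replacing $\alpha$ with $-\alpha$, we have $N_{C'}(\nu)=N_C(\nu)$ for atypical $\nu$, and $N_{C'}(\nu)=N_C(\nu)\pm1$ for typical $\nu$. In particular $N_{C'}(\rho_{C'})\equiv N_C(\rho_C)$ modulo $2$. Parts (2) and (3) now follow from $\rho_{C'}=\rho_C+\alpha$ and $p(\alpha)=1$.
\end{proof}

We shall mostly use the key lemma in the following form.

\begin{lemma}\label{key2}
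Let $\Sigma_C\subset\Lambda$ be sets such that $B_C=\rho_C-\Sigma_C$ lies in $Q_C^+\setminus\R\delta$. Suppose that for every $C$ and $\alpha\in\Pi_C$ the following hold.
\begin{enumerate}
\item[(i)] If $\alpha$ is non-isotropic, then $\Sigma_C$ is stable under $s_\alpha$, contains no weight orthogonal to $\alpha$, and $\Sigma_{C'}=s_\alpha\Sigma_C$.
\item[(ii)] If $\alpha$ is isotropic, every typical $\nu\in\Sigma_C$ lies in $\Sigma_{C'}$.
\item[(iii)] If $\alpha$ is isotropic, $(*)$ holds on the atypical strings.
\end{enumerate}
Then all the $\Sigma_C$ are empty.
\end{lemma}

\begin{proof}
We check $(*)$. In case (i), choose $\nu\in\Sigma_C$ on the given string with $\langle\nu,\alpha^\vee\rangle>0$. Take $\beta_1=\rho_C-\nu$ and
\[
\beta_2=\rho_{C'}-s_\alpha\nu=\beta_1+(\langle\nu,\alpha^\vee\rangle-1)\alpha.
\]
In case (ii), take $\beta_1=\rho_C-\nu$ and $\beta_2=\rho_{C'}-\nu=\beta_1+\alpha$.
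\end{proof}

\subsection{Atypical strings}\label{sec:X}

Let $\alpha\in\Pi_C$ be isotropic, write $e=e_\alpha$ and $f=f_\alpha$, and fix an atypical string in $Q$. Let $(K,\partial)$ be the part of the cochain complex of $\fu$ dual to the chains with weights in this string. It is finite dimensional. We regard cochains as elements of the supersymmetric algebra on the parity shifted dual of $\fu$, so that $\partial$, $e$ and $f$ act as odd operators. They have square zero and anticommute in pairs, since $[e,f]$ acts on $K$ by zero.

Let $u$ and $v$ be commuting variables of degree $1$, with weights $\alpha$ and $-\alpha$ respectively. Define
\[
X=H\big(K\otimes\C[u,v],\ \partial+ue+vf\big).
\]
This is a finitely generated $\C[u,v]$-module, graded by degree and by weight. Setting $v=0$ in the complex gives the cochain complex of $\fn_C$ on the string, with $u$ dual to $e$. Setting $u=0$ gives that of $\fn_{C'}$. The associated long exact sequences give
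\begin{equation}\label{ses}
\begin{aligned}
&0\to(X/vX)^k_\beta\to H^k(\fn_C)_\beta\to(\ker v)^k_{\beta+\alpha}\to0,\\
&0\to(X/uX)^k_\beta\to H^k(\fn_{C'})_\beta\to(\ker u)^k_{\beta-\alpha}\to0,
\end{aligned}
\end{equation}
where the kernels are taken in $X$.

\begin{lemma}\label{rank}
The module $X$ has rank at most one, and $u$ acts nilpotently on $\ker v$.
\end{lemma}

\begin{proof}
The rank over $\C[u]$ of $H^*(\fn_C)$ on the string is the dimension of $H(K\otimes\C(u),\partial+ue)$ over $\C(u)$. Filtering by the degree in $K$ bounds this by $\dim H(H(K,e),\partial)$. In characteristic zero, taking cohomology of $e$ commutes with duals and supersymmetric powers. Hence $H(K,e)$, with the differential induced by $\partial$, is the cochain complex of $\fu_e$ on the string. By Lemma \ref{reduction}, the rank is at most one.

Localise $X$ at the prime ideal $(v)$. The result is a module over a discrete valuation ring with residue field $\C(u)$. Suppose that it has $r$ free summands and $s$ cyclic torsion summands. Then $X/vX$ and $\ker v$ have ranks $r+s$ and $s$ over $\C[u]$. By \eqref{ses}, $r+2s\le1$. So $r\le1$ and $s=0$. The finitely generated graded $\C[u]$-module $\ker v$ is therefore torsion, and is killed by a power of $u$.
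\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}

Call a nonzero class in $H^k(\fn_C)_{\rho_C-\nu}$ \emph{bad} if $k\not\equiv\varepsilon_C(\nu)$. Let $\Sigma_C$ be the set of $\nu$ which carry a bad class. By Lemma \ref{Casimir}, the only homology with weight in $\R\delta$ is $H_0$, which is not bad. Conditions (i) and (ii) of Lemma \ref{key2} follow from Lemmas \ref{easy} and \ref{sign}. We verify (iii).

By Lemma \ref{sign}(3), the function
\[
\epsilon(\beta)=\varepsilon_C(\rho_C-\beta)=\varepsilon_{C'}(\rho_{C'}-\beta)
\]
is well defined on an atypical string and alternates along it. Hence $X=X^+\oplus X^-$ as a $\C[u,v]$-module, where $X^+$ is the sum of the $X^k_\beta$ with $k\equiv\epsilon(\beta)$ and $X^-$ is the sum of the others. Suppose that the string carries a bad class for $C$. There are two cases.

If $X^-\ne0$, take a nonzero homogeneous element of $X^-$ of least degree, and let $\beta$ be its weight. It does not lie in $uX+vX$. By \eqref{ses} it gives bad classes of weight $\beta$ for both $C$ and $C'$. So $(*)$ holds with $\beta_1=\beta_2=\beta$.

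If $X^-=0$, the bad class must come from $\ker v$, so $\ker v\ne0$. By Lemma \ref{rank} there is a nonzero $\xi\in X^k_\beta$, for some $k$ and $\beta$, with $u\xi=v\xi=0$. Here $k\equiv\epsilon(\beta)$. By \eqref{ses}, $\xi$ gives classes of degree $k$, of weight $\beta-\alpha$ for $C$ and of weight $\beta+\alpha$ for $C'$. Both are bad. So $(*)$ holds with $\beta_1=\beta-\alpha$ and $\beta_2=\beta+\alpha$.

By Lemma \ref{key2} there are no bad classes. \qed

\subsection{Proof of Theorem \ref{main}(1)}

Since there are no bad classes, the argument just given shows that $X^-=0$. It then follows from \eqref{ses} that $u$ and $v$ act injectively on $X$. Thus
\begin{equation}\label{quotients}
H^*(\fn_C)=X/vX,\qquad H^*(\fn_{C'})=X/uX
\end{equation}
on every atypical string.

Let $x_\beta=\sum_k\dim X^k_\beta\,t^k$, and let $\nu=\rho_C-\beta$. By \eqref{quotients},
\[
P_C(\nu)=x_\beta-tx_{\beta+\alpha},\qquad P_{C'}(\nu)=x_{\beta+\alpha}-tx_\beta.
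\]
Combining these with the same formulae for $\nu+\alpha$, we obtain
\begin{equation}\label{atypical}
P_C(\nu)+tP_{C'}(\nu)=(1-t^2)x_\beta=tP_C(\nu+\alpha)+P_{C'}(\nu+\alpha).
\end{equation}

The module $X$ embeds in $X[u^{-1},v^{-1}]$. The latter is a bigraded module over $\C[u^{\pm1},v^{\pm1}]$, so it is free, and its rank is at most one by Lemma \ref{rank}. Hence $X_\beta$ is a free $\C[uv]$-module of rank at most one, and $(1-t^2)x_\beta$ is zero or a power of $t$. By \eqref{atypical}, the total dimension of the homology at an atypical weight is at most one.

Now let $\Sigma_C$ be the set of $\nu$ with $\dim H_*(\fn_C)_{\rho_C-\nu}\ge2$. By Lemma \ref{Casimir}, $\rho_C-\Sigma_C$ avoids $\R\delta$. Conditions (i) and (ii) of Lemma \ref{key2} hold by Lemma \ref{easy}, and (iii) is vacuous by what we have just shown. So $\Sigma_C$ is empty. This completes the induction. \qed

\section{Proof of the degree formula}\label{sec:degree}

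Put
\[
\kappa_C(\nu)=\sum_k(-1)^kk\dim H_k(\fn_C)_{\rho_C-\nu},\qquad E_C=\kappa_C-J_C.
\]
In view of part (1), part (3) of Theorem \ref{main} follows once we show that $E_C=0$. We apply Lemma \ref{key2} to the supports $\Sigma_C$ of the functions $E_C$.

Each term of $J_C(\nu)$ is, up to sign, a value of $\chi_C$ at a weight which is strictly higher than $\nu$ and has the same norm. So $\Sigma_C\subset\rho_C-Q_C^+$ and $E_C(\rho_C)=0$. By Lemma \ref{Casimir}, every $\nu\in\Sigma_C$ has the same norm as $\rho_C$. Thus $\rho_C-\Sigma_C$ avoids $\R\delta$.

\subsection{Non-isotropic walls}

Let $\alpha\in\Pi_C$ be non-isotropic. By Lemma \ref{easy}, $\chi_C$ is anti-invariant under $s_\alpha$, and
\[
\kappa_C(\nu)+\kappa_C(s_\alpha\nu)=-\chi_C(\nu)\qquad\text{if }\langle\nu,\alpha^\vee\rangle\ge0.
\]
The function $J_C$ satisfies the same identity. Indeed, the sum of the $J^\gamma\chi_C$ over the real roots of $\fu$ is anti-invariant, as $s_\alpha$ permutes these roots, and $J^\alpha\chi_C$ supplies the right hand side. So $E_C$ is anti-invariant. Also $E_{C'}(s_\alpha\nu)=E_C(\nu)$ by symmetry. This proves (i).

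\subsection{Isotropic walls}

Let $\alpha\in\Pi_C$ be isotropic, and put $D=\chi_C-\chi_{C'}$. By Lemma \ref{easy}(2), and by \eqref{atypical} at $t=-1$,
\begin{equation}\label{D}
D(\nu)=0\ \text{ for typical }\nu,\qquad D(\nu+\alpha)=-D(\nu).
\end{equation}
We have
\begin{equation}\label{Jdiff}
J_C-J_{C'}=J^\alpha\chi_C-J^{-\alpha}\chi_{C'}+\sum_\gamma J^\gamma D,
\end{equation}
where $\gamma$ runs over the real roots of $\fu$.

\begin{lemma}\label{cancel}
The terms of the last sum with $(\gamma,\alpha)\ne0$ add up to zero.
\end{lemma}

\begin{proof}
Group these roots according to the plane $\R\alpha+\R\gamma$. Such a plane does not contain $\delta$ in type (A), so it is spanned by two simple roots of some chamber. Its roots are those of an indecomposable finite dimensional contragredient Lie superalgebra of rank two with an isotropic root. By \cite{Kac} this is $\fsl_{2|1}$ or $\osp_{3|2}$. We show that each plane contributes zero.

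\emph{The case of $\fsl_{2|1}$.} The roots of $\fu$ in the plane are an even root $\gamma$ and an isotropic root $\gamma'=\gamma\pm\alpha$, and $s_\gamma\alpha=\pm\gamma'$. By \eqref{D}, both $J^\gamma D$ and $J^{\gamma'}D$ vanish at $\nu$ unless $(\nu,\gamma')=0$. Assume this, and put $n=\langle\nu,\gamma^\vee\rangle$. The weight $\nu+j\gamma'$ is atypical only for $j=-n$, and then it equals $s_\gamma\nu\pm j\alpha$. If $n\ge0$, both terms vanish. If $n<0$, they add up to
\[
-D(s_\gamma\nu)+(-1)^jD(s_\gamma\nu\pm j\alpha)=0.
\]

\emph{The case of $\osp_{3|2}$.} The roots of $\fu$ in the plane are $\gamma_0$, $\gamma_1$, $2\gamma_1$ and $\gamma'=\gamma_0+\gamma_1$. Here $\gamma_0$ is even, $\gamma_1$ is odd, the two are orthogonal with opposite norms, and $\alpha=\pm(\gamma_0-\gamma_1)$. Both $s_{\gamma_0}$ and $s_{\gamma_1}$ send $\alpha$ to $\pm\gamma'$. So again all terms vanish at $\nu$ unless $(\nu,\gamma')=0$. In that case $\langle\nu,\gamma_0^\vee\rangle=\langle\nu,\gamma_1^\vee\rangle=n$, and $n$ is odd since $\gamma_1$ is odd. The weight $\nu+j\gamma'$ is atypical only for $j=-n/2$, which is not an integer. Hence $(J^{\gamma'}D)(\nu)=0$. Finally $s_{\gamma_0}\nu-s_{\gamma_1}\nu=\mp n\alpha$, so the terms of $\gamma_0$ and $\gamma_1$ cancel by \eqref{D}.
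\end{proof}

If $(\gamma,\alpha)=0$, then $J^\gamma D$ inherits both properties \eqref{D} from $D$. For typical $\nu$, formula \eqref{Jdiff} therefore gives $J_C(\nu)=J_{C'}(\nu)$. Together with Lemma \ref{easy}(2), this proves (ii).

Let $\nu$ be atypical, and add \eqref{Jdiff} at $\nu$ and at $\nu+\alpha$. The last sum drops out, and the first two terms telescope. We obtain
\[
(J_C-J_{C'})(\nu)+(J_C-J_{C'})(\nu+\alpha)=\chi_{C'}(\nu)-\chi_C(\nu+\alpha).
\]
Applying $t\,d/dt$ to the outer terms of \eqref{atypical} and setting $t=-1$ gives the same identity for $\kappa_C-\kappa_{C'}$. Hence $E_C-E_{C'}$ changes sign at each step along the string.

Suppose that the string meets $\Sigma_C$. Let $\nu$ be the highest element of $\Sigma_C$ on it, and put $\beta_1=\rho_C-\nu$. If $E_C-E_{C'}$ is zero on the string, then $\nu\in\Sigma_{C'}$, and we take $\beta_2=\beta_1+\alpha$. Otherwise $E_C-E_{C'}$ is nowhere zero on the string. As $E_C(\nu+\alpha)=0$, we get $\nu+\alpha\in\Sigma_{C'}$, and we take $\beta_2=\beta_1$. This proves (iii). By Lemma \ref{key2}, $E_C=0$, and the proof of Theorem \ref{main} is complete. \qed

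\section{Proof of the theorem on presentations}\label{sec:Serre}

\subsection{The proof}

Write $\fn_C=\tilde\fn/\mathfrak r$, where $\tilde\fn$ is free on the $e_\alpha$. Then $H_2(\fn_C)=\mathfrak r/[\tilde\fn,\mathfrak r]$, and the minimal sets of homogeneous relations are the lifts of weight bases of this space. The Lie superalgebra defined by the quadratic Chevalley relations has a triangular decomposition with free positive and negative parts. So these relations and their counterparts in the $f_\alpha$ complete a presentation of $\fg$. Let $\widehat R_C$ be the set of weights of $H_2(\fn_C)$. By Theorem \ref{main}(1), it remains to prove that $\widehat R_C=R_C$.

The weights of $H_1(\fn_C)$ are the simple roots. Let $\alpha\in\Pi_C$ be non-isotropic. By Lemma \ref{easy}(1), the elements $\beta\in\widehat R_C$ with $\langle\beta,\alpha^\vee\rangle>0$ are precisely the weights $s_\alpha\alpha'+\alpha$ with $\alpha'\in\Pi_C\setminus\{\alpha\}$. These are the elements of $S_C$ of the first kind attached to $\alpha$.

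Let $\alpha\in\Pi_C$ be isotropic, and now let $X$ be the direct sum of the modules of Section \ref{sec:X} over all atypical strings. By \eqref{quotients}, the atypical part of $H^2(\fn_C)$ is $X^2/vX^1$. It contains the product of $u$ with the atypical part of $H^1(\fn_C)$, and the quotient by this subspace is
\[
G=X^2/(uX^1+vX^1).
\]
If $\alpha'\in\Pi_C$ is orthogonal to $\alpha$, then $\alpha+\alpha'$ is not a root. So the product of $u$ with the class dual to $e_{\alpha'}$ is not a coboundary, and $\alpha+\alpha'\in\widehat R_C$. We conclude that $S_C\subset\widehat R_C$.

By multiplicity one, the weights of $G$ are exactly the atypical elements of $\widehat R_C$ outside $\alpha+\Pi_C$. The space $G$ is the same for $C$ and $C'$. Together with Lemma \ref{easy}(2), this shows that $T_\alpha$ maps the part of $\widehat R_C$ on which it is defined into $\widehat R_{C'}$, and that $T_{-\alpha}$ undoes it. In particular $R_C\subset\widehat R_C$.

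Put $B_C=\widehat R_C\setminus R_C$. By Lemma \ref{Casimir}, $B_C$ avoids $\R\delta$. Let $\beta\in B_C$ and $\alpha\in\Pi_C$; note that $\beta\notin S_C$. If $\alpha$ is non-isotropic, then $\langle\beta,\alpha^\vee\rangle\le0$ by the above. By symmetry $s_\alpha\beta\in B_{C'}$, and $s_\alpha\beta-\beta\in\Z_{\ge0}\alpha$. If $\alpha$ is isotropic, then $T_\alpha(\beta)$ is defined, equals $\beta$ or $\beta+\alpha$, and lies in $B_{C'}$. So $(*)$ holds, and $B_C$ is empty by Lemma \ref{key}. \qed

\subsection{Examples}

In each example we apply one map $T_\alpha$ to a standard Serre weight.

\subsubsection{}
For $D(2,1;a)$, take the distinguished simple roots, with $\alpha_1$ isotropic. The weight $\alpha_2+\alpha_3\in S_C$ is typical for $\alpha_1$. It is sent to $\alpha_1+\alpha_2+\alpha_3$, which is the sum of the new simple roots $-\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_1+\alpha_3$. This is the weight of the cubic relation attached to the triangular diagram in \cite{Z}.

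\subsubsection{}
For $G(3)$, take the distinguished simple roots, with $\alpha_1$ isotropic and $\alpha_2$ short. The weight $4\alpha_2+\alpha_3\in S_C$ is sent to $\alpha_1+4\alpha_2+\alpha_3$. In the new simple roots $\beta_1=-\alpha_1$, $\beta_2=\alpha_1+\alpha_2$ and $\beta_3=\alpha_3$, this is $3\beta_1+4\beta_2+\beta_3$. It is the weight of the relation $(\ad[e_1,e_2])^3[e_2,e_3]=0$ of \cite{Z}.

\subsubsection{}
For $\fsl_{2|1}^{(1)}$, take isotropic simple roots $\alpha,\alpha'$ and an even simple root $\gamma$, with $(\gamma,\gamma)=2$, $(\gamma,\alpha)=(\gamma,\alpha')=-1$ and $(\alpha,\alpha')=1$. The weight $2\gamma+\alpha'\in S_C$ is typical for $\alpha$, and is sent to
\[
2\gamma+\alpha'+\alpha=2(-\alpha)+2(\gamma+\alpha)+(\alpha+\alpha').
\]
So the new base requires a relation of degree five.

\section{Remarks on the remaining cases}\label{sec:remarks}

Our results do not cover the symmetrisable affine superalgebras of zero dual Coxeter number. That hypothesis is used to make $N_C(\nu)$ finite, to exclude the multiples of $\delta$ in Lemma \ref{Casimir}, and in Lemma \ref{reduction}. New phenomena are known to occur without it: for $\fsl_{n|n}^{(1)}$, the reflected Chevalley relations are no longer defining relations \cite{GHS}.

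We have also treated only trivial coefficients, which is the case relevant to presentations. The module $X$ and the sequences \eqref{ses} make sense with coefficients in any finite dimensional $\fg$-module. However, the key lemma would then only confine a possible failure of parity to the interior region of the weight polytope of the module, and a further argument would be needed.

\end{document}
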